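\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathpazo}
\usepackage[left=2.6cm,right=2.6cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{innercThm}{Theorem}
\newenvironment{cThm}[1]{\renewcommand\theinnercThm{#1}\innercThm}{\endinnercThm}
\numberwithin{equation}{section}

\def\IN{\mathbb N}\def\IR{\mathbb R}\def\IC{\mathbb C}\def\IT{\mathbb T}
\def\A{\mathcal A}\def\L{\mathcal L}\def\H{\mathcal H}\def\F{\mathcal F}
\def\M{\mathcal M}\def\N{\mathcal N}
\def\sT{\mathsf T}\def\sM{\mathsf M}
\def\prop{\operatorname{Prop}}\def\Pen{\operatorname{Pen}}
\def\red{\mathrm{red}}\def\ox{\otimes}\def\wt{\widetilde}\def\ep{\varepsilon}

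\title[A direct proof of the relative coarse Baum-Connes theorem]{A direct proof of the relative coarse Baum-Connes conjecture for relative fibred coarse embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guo, Wang and Zhang showed that a metric space with a \emph{relative fibred coarse embedding} into Hilbert space satisfies the \emph{relative coarse Baum-Connes conjecture}, in both its reduced and its maximal form. We give a short, self-contained proof. It consists of one explicit null-homotopy, built from the resolvent of the Bott-Dirac operator and a partition of unity with values in a Rips complex. It uses no twisted Roe algebras, Mayer-Vietoris sequences, asymptotic morphisms or groupoid $KK$-theory. Yu's theorem on coarsely embeddable spaces is obtained as a special case.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

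Indices of elliptic operators on a non-compact space lie in the $K$-theory of its Roe algebra, and the coarse Baum-Connes conjecture proposes a way to compute this group. G.~Yu \cite{Yu00} proved the conjecture for bounded geometry spaces that coarsely embed into Hilbert space. X.~Chen, Q.~Wang and G.~Yu \cite{CWY13} proved its maximal version for spaces with a \emph{fibred} coarse embedding, a class that contains many expanders.

To locate obstructions to positive scalar curvature at infinity, L.~Guo, Q.~Wang and C.~Zhang \cite{GWZ25} introduced a version of this theory relative to a subset $Y\subseteq X$. Their index containers are the quotients
\[C^*_{Y,\infty}(X)=C^*(X)/I_G(Y),\qquad C^*_{\max,Y,\infty}(X)=C^*_{\max}(X)/C^*_{\max}(X,Y)\]
by the ghostly and the geometric ideal of $Y$. Each quotient is the target of a relative coarse assembly map. The purpose of this paper is to give a new proof of their main result, \cite[Theorem E]{GWZ25}.

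\begin{cThm}{A}[Theorem \ref{thm:main}]
Let $X$ be a metric space with bounded geometry that has a relative fibred coarse embedding into Hilbert space with respect to $Y\subseteq X$. Then the assembly maps
\begin{align*}
\mu_{Y,\infty}&:\lim_{d\to\infty}K_*(C^*_{L,Y,\infty}(P_d(X)))\to K_*(C^*_{Y,\infty}(X)),\\
\mu_{\max,Y,\infty}&:\lim_{d\to\infty}K_*(C^*_{L,\max,Y,\infty}(P_d(X)))\to K_*(C^*_{\max,Y,\infty}(X))
\end{align*}
are isomorphisms, and so is $\pi_*:K_*(C^*_{\max,Y,\infty}(X))\to K_*(C^*_{Y,\infty}(X))$.
\end{cThm}

The proof in \cite{GWZ25} follows \cite{Yu00,CWY13}. It reduces to relatively sparse spaces, introduces Roe algebras twisted by a coarsely proper algebra, and proves a twisted conjecture by cutting and pasting. It then constructs Bott and Dirac maps and computes their composition. The recent paper \cite{GLW26} on the relative Novikov conjecture removes sparseness but keeps the twisted algebras. For bounded $Y$ there is also a groupoid approach, due to M.~Finn-Sell \cite{FS14}. It rests on J.-L.~Tu's theorem \cite{Tu99}, which is again proved by the Dirac-dual-Dirac method.

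We use none of these results. We work instead with the kernel $\L^0_d$ of evaluation at time zero on the relative localization algebra of $P_d(X)$, in either norm, and prove the following.

\begin{cThm}{B}[Theorem \ref{thm:vanish}]
Under the hypothesis of Theorem A, every element of $K_*(\L^0_d)$ maps to zero in $K_*(\L^0_{d'})$ for some $d'\geq d$.
\end{cThm}

A class in $K_1(\L^0_d)$ is a path of unitaries $u_t$ with $u_0=1$ and propagation tending to zero. The homotopy that runs $t$ back to $0$ is not allowed, because it loses control of the propagation. We make it allowable in three moves.
\begin{itemize}
\item Tensor $u_t$ with the Gaussian ground state of the Bott-Dirac operator, and then dilate the embedding. This gives an operator that lives near the embedded copy of $X$ and barely moves the position variable of the Hilbert space.
\item Map that position variable to a larger Rips complex by a partition of unity. Slide linearly from the original position in the Rips complex to this new one.
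\item Run $t$ back to $0$. The propagation now stays small, whatever the propagation of $u_t$.
\end{itemize}
One Eilenberg swindle finishes the proof. The only outside inputs are basic $C^*$-algebra $K$-theory, the spectrum of the harmonic oscillator, and the standard facts used to define the assembly maps.

Several ingredients come from earlier work. The Bott-Dirac operator, and the weights that make its resolvent compact in infinite dimensions, are due to Higson, Kasparov and Trout \cite{HKT98} and Higson and Kasparov \cite{HK01}. Weights given by a filtration by balls are used in \cite{Yu00,CWY13}. The closest argument known to us is the proof of Yu's theorem in \cite[Chapter 12]{WY20}, which uses a rescaled family of Bott-Dirac operators, but still passes through twisted algebras and a Mayer-Vietoris argument. The idea of replacing a proper algebra by a single cycle localized over the classifying space is S.~Nishikawa's \cite{Nis19,Nis21}. Killing an obstruction class by a transfer followed by a map to a simplicial complex is the pattern of Bartels, L\"uck and Reich \cite{BLR08}. Kernels that are locally of negative type appear in \cite{FS14,Wil15}, and Lemma \ref{lem:kernel} is a variant of a gluing argument that \cite{FS14} attributes to R.~Willett. For graph projections in index theory, see \cite{ENN96}. Our contribution is the explicit homotopy of Section 4, which treats injectivity, surjectivity and both norms together.

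Section 2 recalls the relative algebras and proves a vanishing criterion. In Section 3, we pass from the embedding to a kernel and estimate the associated Bott-Dirac resolvents. Section 4 constructs the homotopy and proves Theorems B and A.

\section{Relative Roe algebras and relative assembly maps}

In this section, we put the definitions of \cite{GWZ25} in the form that we need, and we give a criterion for a $K$-theory class of a localization algebra to vanish.

\subsection{Relative Roe algebras}

Throughout, $X$ has bounded geometry and, as usual, is uniformly discrete. Balls are closed and $N_r=\sup_x\#B(x,r)$. The subset $Y\subseteq X$ is arbitrary. A statement holds \emph{far from $Y$} if it holds for all $x$ outside some neighbourhood $\Pen(Y,S)$. For $f\geq0$, we write $\limsup_{x\to\infty}f(x)$ for the infimum of those $c\geq 0$ with $f\leq c$ far from $Y$. If $Y=\emptyset$, then ``far from $Y$'' means ``everywhere''.

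An \emph{$X$-module} is a direct sum $\M=\bigoplus_{x\in X}\M_x$ of separable Hilbert spaces. A \emph{band operator} of \emph{width} at most $r$ between $X$-modules is a matrix $T$ with uniformly bounded entries such that $T(x,y)=0$ for $d(x,y)>r$. Let $\IC[\M]$ be the $*$-algebra of band operators on $\M$ with compact entries. Let $\IC[\M,Y]$ be the ideal of those whose rows vanish far from $Y$. Put
\[|T|_Y=\limsup_{x\to\infty}\ \sup_y\|T(x,y)\|.\]
The \emph{ghostly ideal} $I_G(Y)$ consists of the operators $T$ in the norm closure $C^*(\M)$ of $\IC[\M]$ with $|T|_Y=0$.

\begin{Def}
The \emph{relative Roe algebra} is $C^*(\M)/I_G(Y)$. The \emph{maximal relative Roe algebra} is the completion of $\IC[\M]$ for the supremum of the seminorms of all $*$-representations that vanish on $\IC[\M,Y]$. We denote the two seminorms by $\|\cdot\|_{Y,\red}$ and $\|\cdot\|_{Y,\max}$.
\end{Def}

When every $\M_x$ is infinite-dimensional, these algebras are $C^*_{Y,\infty}(X)$ and $C^*_{\max,Y,\infty}(X)$. We fix one of the two seminorms and call it $\|\cdot\|_Y$, with completion $\A(\M)$. An unadorned norm is the operator norm. Part (2) below is a standard estimate, cf.\ \cite{GWY08}.

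\begin{Lem}\label{lem:norm}
\begin{enumerate}
\item For $T\in\IC[\M]$ we have
\begin{equation}\label{eq:red}
|T|_Y\leq\|T\|_{Y,\red}=\sup_R\ \limsup_{x\to\infty}\|T\chi_{B(x,R)}\|.
\end{equation}
\item A band operator $T$ of width at most $r$ is a multiplier of $\A(\M)$, and its multiplier norm satisfies $\|T\|_Y\leq2N_r|T|_Y$. In the reduced case, this norm is also at most the right side of \eqref{eq:red}.
\item A band isometry $V:\M\to\M'$ induces a $*$-homomorphism $\A(\M)\to\A(\M')$, $T\mapsto VTV^*$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let $\nu(T)$ be the right side of \eqref{eq:red}. If $T$ has width at most $r$, then $T\chi_{B(x,R)}=\chi_{B(x,R+r)}T\chi_{B(x,R)}$. So $\nu$ is submultiplicative on band operators. Also $\nu(T)^2\leq\nu(T^*T)$ and $\nu(T)\leq\|T\|$. Hence $\nu$ is a $C^*$-seminorm on band operators and on $C^*(\M)$, and $|T|_Y\leq\nu(T^*)=\nu(T)$. Conversely, let $T\in I_G(Y)$ be within $\ep$ of an operator of width $r$. Then
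\[\|T\chi_{B(x,R)}\|\leq\|\chi_{B(x,R+r)}T\chi_{B(x,R)}\|+\ep,\]
and the first term on the right tends to zero as $x\to\infty$. Thus $\ker\nu=I_G(Y)$, and $\nu$ is the quotient norm.

(2) Let $c>|T|_Y$. After deleting the rows near $Y$, we may assume that all entries have norm at most $c$. Greedy colouring writes $T$ as a sum of $2N_r$ matrices $T_i$ with at most one non-zero entry in each row and column. Then $c^2-T_i^*T_i=D_i^*D_i$ with $D_i$ diagonal. For $a\in\IC[\M]$ we get $(T_ia)^*(T_ia)+(D_ia)^*(D_ia)=c^2a^*a$, so $\|T_ia\|_Y\leq c\|a\|_Y$. The last claim is the submultiplicativity of $\nu$.

(3) The map is a $*$-homomorphism taking $\IC[\M,Y]$ into $\IC[\M',Y]$, which settles the maximal case. In the reduced case, use $\|VTV^*\chi_{B(x,R)}\|\leq\|T\chi_{B(x,R+r)}\|$, where $r$ is the width of $V$.
\end{proof}

Taking $Y=\emptyset$, we see that on operators of bounded width the operator norm and the maximal norm are both equivalent to the supremum of the norms of the entries.

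\subsection{Relative coarse assembly maps}

The Rips complex $P_d=P_d(X)$ consists of the probability measures on $X$ whose support has diameter at most $d$. Let $Z_d$ be its set of rational points, let $\H=\ell^2(\IN)$, and put $\H_d=\ell^2(Z_d)\ox\H$. Assign to each rational point one vertex of its support, independently of $d$. This makes $\H_d$ an $X$-module. Write $\IC[P_d]=\IC[\H_d]$ and $\A_d=\A(\H_d)$. For an operator $T$ on $\H_d$ with blocks $T_{zz'}$, $z,z'\in Z_d$, put
\[\prop(T)=\sup\{\|z-z'\|_1 : T_{zz'}\neq0\}.\]
If $\prop(T)<2$, then $T$ has width at most $2d$. At small distances, the $\ell^1$-metric is uniformly equivalent to the semi-simplicial metric used in \cite{GWZ25}. So the following definition agrees with \cite[Definition 3.3]{GWZ25}.

\begin{Def}
The (maximal) localization algebra \cite{Yu97} is the completion of the algebra of functions $g:\IR_+\to\IC[P_d]$ that are bounded and uniformly continuous in the (maximal) norm and satisfy $\prop(g(t))\to0$ as $t\to\infty$. The \emph{relative localization algebra} $\L_d$ is its image in the algebra of bounded functions $\IR_+\to\A_d$. We write $\L^0_d=\{g\in\L_d: g(0)=0\}$.
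\end{Def}

Thus $\L_d$ is $C^*_{L,Y,\infty}(P_d(X))$ or $C^*_{L,\max,Y,\infty}(P_d(X))$. The paths $t\mapsto(1-t)_+T$ show that evaluation at zero is onto, so we have an exact sequence
\begin{equation}\label{eq:ses}
0\to\L^0_d\to\L_d\to\A_d\to0.
\end{equation}
The relative assembly map is the map $\lim_dK_*(\L_d)\to\lim_dK_*(\A_d)$ induced by evaluation. Here the limits are taken over the inclusions $\H_d\subseteq\H_{d'}$, and the target is identified with the $K$-theory of the relative Roe algebra of $X$ by coarse invariance.

Let $\Theta$ be a compact metric space. Call $f:\IR_+\times\Theta\to\A_d$ \emph{$\ep$-local} if, for every $\delta>0$, all sufficiently large $t$ and all $\theta$, the element $f(t,\theta)$ is at distance less than $\ep$ from an operator in $\IC[P_d]$ of propagation at most $\delta$. Elements of $C(\Theta,\L_d)$ are $\ep$-local for every $\ep>0$.

\begin{Lem}\label{lem:interp}
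Let $f:\IR_+\times\Theta\to\A_d$ be bounded, uniformly continuous and $\ep$-local. Then $f$ is within $2\ep$ of a function $g:\IR_+\times\Theta\to\IC[P_d]$ that has bounded width, is bounded and uniformly continuous in operator norm, and satisfies $\sup_\theta\prop(g(t,\theta))\to0$. In particular, $g$ defines an element of $C(\Theta,\L_d)$. If $f(0,\cdot)=0$, we can take $g(0,\cdot)=0$.
\end{Lem}

\begin{proof}
Take a fine, evenly spaced grid $0=t_0<t_1<\cdots$ and a fine finite partition of unity on $\Theta$, with a point $\theta_j$ in each support. Choose $g_{ij}\in\IC[P_d]$ within $\ep$ of $f(t_i,\theta_j)$ such that $\max_j\prop(g_{ij})\to0$, and take $g_{0j}=0$ if $f(0,\cdot)=0$. All but finitely many $g_{ij}$ have width at most $2d$. By \eqref{eq:red}, deleting rows of each $g_{ij}$ near $Y$ makes all the entries uniformly bounded. Now interpolate, linearly in $t$ and by the partition of unity in $\theta$.
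\end{proof}

\subsection{A vanishing criterion}

Since $K_1(C(\IT,\L^0_d))\cong K_1(\L^0_d)\oplus K_0(\L^0_d)$ naturally, it is enough to work with $K_1$ and to carry along a parameter $\theta\in\IT$. We omit $\theta$ from the notation. An element $u$ is \emph{$\ep$-unitary} if $u^*u$ and $uu^*$ are within $\ep$ of $1$. We use two elementary facts.
\begin{itemize}
\item If $1+b$ is invertible and $J$ is a partial isometry in the multiplier algebra with $J^*Jb=b=bJ^*J$, then $[1+JbJ^*]=[1+b]$ in $K_1$.
\item A continuous path $\IR_+\to E$ in a metric space can be \emph{slowed down}: it becomes uniformly continuous after composition with a $1$-Lipschitz homeomorphism of $\IR_+$. Indeed, traverse $[n,n+1]$ so slowly that the path moves by at most $1/(n+1)$ in unit time.
\end{itemize}

The point of the next proposition is that the homotopy need not be uniformly continuous in $t$ or $s$.

\begin{Pro}\label{pro:swindle}
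Let $h:\IR_+\times[0,3]\times\IT\to\A_d$ be continuous, $\frac1{100}$-local, and equicontinuous in $\theta$. Suppose that $1+h$ is $\frac1{100}$-unitary, that $h(0,s)=h(t,3)=0$ for all $s,t$, and that $h_0=h(\cdot,0)$ belongs to $C(\IT,\L^0_d)$. Then $[1+h_0]=0$ in $K_1(C(\IT,\L^0_d))$.
\end{Pro}

\begin{proof}
Extend $h$ by zero for $s\geq3$. Choose a continuous $\ell:\IR_+\to[1,\infty)$ such that $h(t,\cdot)$ varies by at most $1/(1+t)$ on intervals of length $1/\ell(t)$. Then $g(t,s)=h(t,s/\ell(t))$ is uniformly continuous in $s$, uniformly in $t$. The path $t\mapsto g(t,\cdot)$ is continuous in the supremum norm. Let $\varsigma$ slow it down, and put
\[H(t,s)=\begin{cases}h(t-s,0),&0\leq s\leq t-\varsigma(t),\\ g(\varsigma(t),\,s-t+\varsigma(t)),&s\geq t-\varsigma(t).\end{cases}\]
The function $H$ is uniformly continuous. Each $H(t,s)$ is a value of $h$ at a time at least $\varsigma(t)$. Also $H(0,\cdot)=0$, and for each $t$ we have $H(t,s)=0$ when $s$ is large.

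Let $I_0,I_1$ be isometries of $\H$ with orthogonal ranges. The isometries $I_1^nI_0$, $n\geq0$, have mutually orthogonal ranges and act on $\H_d$ with propagation zero. For $s\in[0,1]$, form the finite sum
\[F(t,s)=\sum_{n\geq0}(I_1^nI_0)\,H(t,n+s)\,(I_1^nI_0)^*.\]
Then $F$ is uniformly continuous and $\frac1{100}$-local, $1+F$ is $\frac1{100}$-unitary, and
\[F(\cdot,0)=I_0h_0I_0^*+I_1F(\cdot,1)I_1^*.\]
By Lemma \ref{lem:interp}, $F$ is within $\frac2{100}$ of a norm-continuous path $(F'_s)_{s\in[0,1]}$ in $C(\IT,\L^0_d)$. All $1+F'_s$ are invertible, so $[1+F'_0]=[1+F'_1]$. Both $F'_0$ and $I_0h_0I_0^*+I_1F'_1I_1^*$ are within $\frac2{100}$ of $F(\cdot,0)$, so $[1+F'_0]=[1+h_0]+[1+F'_1]$. Hence $[1+h_0]=0$.
\end{proof}

\section{Relative fibred coarse embeddings and Bott-Dirac operators}

In this section, we encode the embedding in a single kernel. We then attach to each point of $X$ a Hilbert space and a compact operator on it.

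\subsection{From embeddings to kernels}

\begin{Def}[{\cite[Definition 4.2]{GWZ25}}]\label{def:FCE}
A \emph{relative fibred coarse embedding} of $X$ into a Hilbert space $H$ with respect to $Y$ consists of isometric copies $H_x$ of $H$, points $s(x)\in H_x$, and non-decreasing functions $\rho_\pm:\IR_+\to\IR_+$ tending to infinity, with the following property. For each $R>0$ and all $x$ far from $Y$, there are isometric identifications $t_{x,R}(z):H_z\to H$, $z\in B(x,R)$, such that
\begin{enumerate}
\item $\rho_-(d(y,z))\leq\|t_{x,R}(y)s(y)-t_{x,R}(z)s(z)\|\leq\rho_+(d(y,z))$ for $y,z\in B(x,R)$;
\item the isometry $t_{x,R}(z)\circ t_{x',R}(z)^{-1}$ does not depend on $z\in B(x,R)\cap B(x',R)$.
\end{enumerate}
\end{Def}

We assume from now on that such an embedding is given. Let $\psi$ be a symmetric real kernel on $X$ that vanishes on the diagonal. Call $S\subseteq X$ \emph{good} for $\psi$ if $\sum_{y,z}\xi(y)\xi(z)\psi(y,z)\leq0$ for every finitely supported $\xi:S\to\IR$ with sum zero.

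\begin{Lem}\label{lem:kernel}
After enlarging $\rho_+$, there is such a kernel with $\rho_-(d(y,z))^2\leq\psi(y,z)\leq\rho_+(d(y,z))^2$ for $y\neq z$, such that for every $R$ the ball $B(x,R)$ is good for all $x$ far from $Y$.
\end{Lem}

\begin{proof}
We may assume $\rho_-\leq\rho_+$. For an integer $n\geq1$, let $\psi_n(y,z)$ be the square of the distance in Definition \ref{def:FCE}(1) whenever $y,z$ lie in a trivialized ball $B(x,n)$. By (2), it does not depend on $x$. For all other $y\neq z$, put $\psi_n(y,z)=\rho_-(d(y,z))^2$. Then $\psi_n$ satisfies the required bounds, and $B(x,n)$ is good for $\psi_n$ when $x$ is far from $Y$. If $Y=\emptyset$, let $\psi$ be a pointwise limit of a subsequence of the $\psi_n$.

Otherwise, define $\psi_\nu$ for real $\nu\geq1$ by linear interpolation. Let $\nu(x)\geq1$ be a function of $d(x,Y)$ that increases to infinity with slope tending to zero. Choose it to grow so slowly that, far from $Y$, the ball $B(x,n)$ is good for $\psi_n$ for all $n\leq\nu(x)+1$. Put
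\[\psi(y,z)=1+\psi_{\min(\nu(y),\nu(z))}(y,z)\qquad(y\neq z).\]
Fix $R$. Far from $Y$, the ball $B(x,R)$ is good for $\psi_{\nu(x)}$. On this ball, $\psi=\psi_{\nu(x)}+1_{y\neq z}+o(1)$ as $x\to\infty$. For $\xi$ with sum zero, the second term contributes $-\sum\xi(y)^2$, and the third contributes at most $o(1)N_R\sum\xi(y)^2$. So $B(x,R)$ is good for $\psi$ far from $Y$. Finally, replace $\rho_+$ by $\rho_++1$.
\end{proof}

For a finite good set $S$, let $W(S)$ be the space of real functions on $S$ with sum zero, with $|\xi|^2=-\frac12\sum\xi(y)\xi(z)\psi(y,z)$, modulo null vectors. This is a Euclidean space, and $W(S')\subseteq W(S)$ isometrically when $S'\subseteq S$. For $x,y,z\in S$, the vectors $b_{xy}=\delta_y-\delta_x$ satisfy
\[|b_{xy}|^2=\psi(x,y),\qquad b_{xy}+b_{yz}=b_{xz}.\]

\subsection{The Bott-Dirac resolvent}

Let $W$ be a finite-dimensional Euclidean space with orthonormal coordinates $q=(q_j)$. Put $\F(W)=L^2(W)\ox\Lambda W_\IC$. Let $\gamma$ be the grading by parity of forms, and let $p=(1-\gamma)/2$. Let $E_j$ be exterior multiplication by the $j$-th basis vector, and put $A_j=(q_j+\partial_j)/\sqrt2$. The commuting operators $\N_j=A_j^*A_j+E_jE_j^*$ have spectrum $\{0,1,2,\dots\}$. Their sum $\N$ does not depend on the basis and has compact resolvent. Its kernel is spanned by the normalized Gaussian $0$-form, the \emph{vacuum}. Let $\Pi_0$ be the projection onto the vacuum.

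For $b\in W$, let $(\sT_b\xi)(q)=\xi(q-b)$ and $(\sM_b\xi)(q)=e^{i\langle b,q\rangle}\xi(q)$. For a subspace $W'\subseteq W$ with orthogonal projection $P_{W'}$, we regard $\F(W')$ as a subspace of $\F(W)$ by tensoring with the vacuum of $(W')^\perp$. These inclusions are compatible with composition. They and their adjoints intertwine $\gamma$, the $\sT_b$ with $b\in W'$, and all bounded Borel functions of $P_{W'}q$.

For a symmetric operator $\alpha$ on $W$, the \emph{Bott-Dirac operator} is
\[B_\alpha=\sum_{i,j}\alpha_{ij}(E_iA_j+E_i^*A_j^*).\]
It anticommutes with $\gamma$ and preserves the eigenspaces of $\N$, so it is essentially self-adjoint. In an eigenbasis of $\alpha$, the relations $[A_i,A_j^*]=\delta_{ij}=E_iE_j^*+E_j^*E_i$ give
\begin{equation}\label{eq:square}
B_\alpha^2=\sum_j\alpha_j^2\N_j .
\end{equation}
For $\alpha\geq1$ and $\kappa>0$, we have $(\gamma+B_\alpha/\kappa)^2=1+B_\alpha^2/\kappa^2$. So we can define
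\[k(\alpha,\kappa)=(\gamma+B_\alpha/\kappa)^{-1},\qquad k(\alpha,0)=\Pi_0.\]

\begin{Lem}\label{lem:BD}
The operator $k=k(\alpha,\kappa)$ is a compact self-adjoint contraction, and $p+k$ is a projection. Moreover:
\begin{enumerate}
\item $\|k(\alpha,\kappa)-k(\alpha',\kappa)\|\leq\|\alpha-\alpha'\|$.
\item For $\kappa>0$, both $\sT_bk\sT_b^*$ and $\sM_bk\sM_b^*$ are within $|\alpha b|/\kappa$ of $k$.
\item If $W'$ is $\alpha$-invariant and $\alpha\geq c>0$ on $(W')^\perp$, then $\F(W')$ reduces $k$. The restriction of $k$ to it is $k(\alpha|_{W'},\kappa)$, and on its complement $\|k\|\leq\kappa/c$.
\item For every subspace $W'$ and every $b\in W$,
\[\big\|\,|P_{W'}q|\,k\big\|^2\leq2\kappa^2+\dim W',\qquad\|(\sT_b-1)k\|^2\leq(2\kappa^2+1)|b|^2.\]
\item $k$ is norm continuous in $\kappa\in[0,\infty)$, uniformly in $W$ and $\alpha$.
\end{enumerate}
\end{Lem}

\begin{proof}
The case $\kappa=0$ is clear, so let $\kappa>0$. Since $k^2=(1+B_\alpha^2/\kappa^2)^{-1}$ and $B_\alpha^2\geq\N$, the operator $k$ is a compact contraction and
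\begin{equation}\label{eq:energy}
\|\N^{1/2}k\|\leq\|B_\alpha k\|\leq\kappa.
\end{equation}
Also $k\gamma+\gamma k=2k^2$, which gives $(p+k)^2=p+k$.

By \eqref{eq:square}, $B_{\alpha-\alpha'}^2\leq\|\alpha-\alpha'\|^2\N$. So (1) follows from \eqref{eq:energy} and the resolvent identity. Conjugation by $\sT_b$ or $\sM_b$ subtracts $b_j/\sqrt2$ or $ib_j/\sqrt2$ from $A_j$. This changes $B_\alpha$ by an operator of norm $|\alpha b|/\sqrt2$, and (2) follows from the resolvent identity.

For (3), take an eigenbasis adapted to $W'$. Then $\F(W')$ is the joint kernel of the $\N_j$ belonging to $(W')^\perp$. On it $B_\alpha=B_{\alpha|_{W'}}$, and on its complement $B_\alpha^2\geq c^2$. For (4), use \eqref{eq:energy} and $q_j^2-\partial_j^2\leq2\N_j+1$, in a basis adapted to $W'$ or to $b$. Finally, (3) gives $\|k-\Pi_0\|\leq\kappa$, and \eqref{eq:energy} gives $\|k(\alpha,\kappa)-k(\alpha,\kappa')\|\leq|1-\kappa'/\kappa|$. This proves (5).
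\end{proof}

\subsection{A field of resolvents over $X$}

Write $\F(S)=\F(W(S))$ for a finite good set $S$. If $X$ is infinite and good, let $\F(X)$ be the Hilbert space direct limit of these spaces. Operators on a subspace are extended by zero.

Fix $\lambda\geq1$, and let $\sigma\geq0$ be a parameter, the factor by which we dilate the embedding. For a finite good set $S\ni x$, put
\[\alpha_x^S=1+\frac1\lambda\sum_{j\geq0}\big(1-P_{W(S\cap B(x,j))}\big),\qquad k_x^S=k(\alpha_x^S,\lambda\sigma).\]
Thus $\alpha_x^S=1+j/\lambda$ on the $j$-th layer of the filtration of $W(S)$ by balls around $x$. By Lemma \ref{lem:BD}(3), for integers $K\geq1$,
\begin{equation}\label{eq:tail}
\|k_x^S-k_x^{S\cap B(x,K)}\|\leq\lambda^2\sigma/K.
\end{equation}
If $X$ is infinite and good, we can therefore define $k_x^X=\lim_Kk_x^{B(x,K)}$, and the estimates above pass to the limit.

Let $D_x$ be the union of the good balls of integer radius around $x$. It is either a good ball or all of $X$. Put
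\[\F_x=\F(D_x),\qquad k_x=k_x^{D_x}.\]
If $x,y\in S=D_x\cap D_y$, let $U_{xy}:\F_y\to\F_x$ be the projection onto $\F(S)$, followed by $\sT_{\sigma b_{xy}}$ and then by the inclusion into $\F_x$. Otherwise put $U_{xy}=0$. Then $U_{xy}$ commutes with $\gamma$, and $U_{xy}^*=U_{yx}$. Lemma \ref{lem:kernel} gives the following \emph{local triviality}.
\begin{itemize}
\item[$(*)$] Fix $R$, let $x$ be far from $Y$, and put $S=B(x,R)$. Then, for all $y,z\in S$, we have $S\subseteq D_y$, and $U_{yz}$ restricts to $\sT_{\sigma b_{xy}}^*\sT_{\sigma b_{xz}}$ on $\F(S)$.
\end{itemize}

\begin{Lem}\label{lem:flat}
Let $r\leq\lambda$ be a positive integer. For every $\sigma\geq0$,
\[\limsup_{x\to\infty}\ \sup_{y\in B(x,r)}\|k_xU_{xy}-U_{xy}k_y\|\leq\frac{r+2\rho_+(r)}\lambda.\]
\end{Lem}

\begin{proof}
For $\sigma=0$ the left side is zero, so let $\sigma>0$. Take $S=B(x,K+r)$, which contains $B(y,K)$. By $(*)$ and \eqref{eq:tail}, far from $Y$ we may replace $k_x,k_y,U_{xy}$ by $k_x^S,k_y^S,\sT_{\sigma b_{xy}}$, with an error at most $4\lambda^2\sigma/K$. Since $B(x,j)\subseteq B(y,j+r)$ and vice versa, $\|\alpha_x^S-\alpha_y^S\|\leq r/\lambda$. Also $|\alpha_y^Sb_{xy}|\leq(1+r/\lambda)|b_{xy}|\leq2\rho_+(r)$. Apply Lemma \ref{lem:BD}(1) and (2), and let $K\to\infty$.
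\end{proof}

\section{Proof of the main theorem}

In this section, we construct the homotopy described in the introduction and prove the following result.

\begin{Thm}\label{thm:vanish}
Every element of $K_*(\L^0_d)$ maps to zero in $K_*(\L^0_{d'})$ for some $d'\geq d$.
\end{Thm}

The proof needs two more lemmas. We fix $d$ and put $\ep=10^{-4}$.

\subsection{The transfer}

Consider the $X$-module $\M=\bigoplus_x(\H_d)_x\ox\F_x$. The operators $p$ and $k=\bigoplus_x1\ox k_x$ act diagonally on it. For $a\in\IC[P_d]$, define a band operator $\wt a$ on $\M$ and the \emph{transfer} of $a$ by
\[\wt a(x,y)=a(x,y)\ox U_{xy},\qquad w_\sigma(a)=\wt a\,k\,(1+\wt a^{\,*}p)\in\IC[\M].\]

\begin{Lem}\label{lem:transfer}
Let $r$ be a positive integer and take $\lambda=6N_r(r+2\rho_+(r))/\ep$. If $a$ has width at most $r$ and $1+a$ is $\ep$-unitary for $\|\cdot\|_Y$, then $1+w_\sigma(a)$ is $20\ep$-unitary for every $\sigma\geq0$. Moreover, $w_\sigma(a)$ is jointly continuous in operator norm in $\sigma$ and $a$, for $a$ of width at most $r$.
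\end{Lem}

\begin{proof}
Represent $\A(\M)$ faithfully and non-degenerately on a Hilbert space $\mathfrak H$, so that all band operators act on $\mathfrak H$. Let $\Pi_K$ be the diagonal projection onto the subspaces $\F(D_x\cap B(x,K))$. Let $\mathfrak H_\infty$ be the closure of $\bigcup_K\Pi_K\mathfrak H$. This subspace reduces $p$. By \eqref{eq:tail}, it reduces $k$, and $k$ vanishes on its complement.

Let $T,T'\in\IC[P_d]$, with $T$ of width at most $n\in\IN$. By $(*)$, the identities
\[\wt T\,\Pi_K=\Pi_{K+n}\wt T\,\Pi_K,\qquad\wt{TT'}\,\Pi_K=\wt T\,\wt{T'}\,\Pi_K\]
hold in all rows far from $Y$, and hence hold on $\mathfrak H$. So $T\mapsto\wt T|_{\mathfrak H_\infty}$ is a $*$-representation of $\IC[P_d]$ that vanishes on $\IC[\H_d,Y]$. We claim that it is contractive for $\|\cdot\|_Y$. In the maximal case, this is the definition of the seminorm. In the reduced case, apply $(*)$ with $S=B(x,R+n+K)$. Conjugation by $\bigoplus_{y\in S}\sT_{\sigma b_{xy}}$ turns $\wt T\,\Pi_K\chi_{B(x,R)}$ into a restriction of $T\chi_{B(x,R)}\ox1_{\F(S)}$. So $\|\wt T\,\Pi_K\|_Y\leq\|T\|_Y$ by Lemma \ref{lem:norm}, which proves the claim.

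On the complement of $\mathfrak H_\infty$ we have $w_\sigma(a)=0$. On $\mathfrak H_\infty$, the operator $1+\wt a$ is $\ep$-unitary, has $\|\wt a\|\leq3$, and commutes with $p$. Since $|a|_Y\leq3$, Lemmas \ref{lem:norm}(2) and \ref{lem:flat} show that $\wt a$ commutes up to $\ep$ with the projection $e=p+k$. Hence $1+\wt ae$ is $9\ep$-unitary and $1+\wt a^{\,*}p$ is $\ep$-unitary. Their product is
\[(1+\wt ae)(1+\wt a^{\,*}p)=(1+\wt ap)(1+\wt a^{\,*}p)+w_\sigma(a),\]
which is within $\ep$ of $1+w_\sigma(a)$. This proves the first assertion.

Continuity in $a$ is clear, uniformly in $\sigma$. For continuity in $\sigma$ at $\sigma_0$, Lemma \ref{lem:BD}(5) lets us freeze $k$ at $\sigma_0$. Then $\wt ak$ and its adjoint $k\wt a^{\,*}$ are continuous in $\sigma$ by the second estimate in Lemma \ref{lem:BD}(4). The operators $\wt a$ are uniformly bounded, so $\wt ak\wt a^{\,*}$ is continuous too.
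\end{proof}

\subsection{A map to the Rips complex}

The next lemma is the only place where the lower bound $\rho_-$ is used. It gives a partition of unity that does not depend on the choice of origin.

\begin{Lem}\label{lem:partition}
Given $r,R>0$, there are an integer $m\geq\max(d,r)$ and a constant $L$ with the following properties. For each $x$ with $B(x,m)$ good, there is an $L$-Lipschitz map $\phi_x$ from $W(B(x,m))$ to the probability measures on $B(x,m)$, with the $\ell^1$-metric. We extend it to larger spaces $W(S)$ by orthogonal projection. Then:
\begin{enumerate}
\item $\phi_x(v/\sigma)$ is continuous in $\sigma>0$, uniformly in $x$ and $v$;
\item if $d(x,y)\leq r$ and $B(y,m+r)$ is good, then $\phi_x(v+b_{xy})=\phi_y(v)$ for all $v\in W(B(y,m+r))$ with $|v|\leq R$.
\end{enumerate}
\end{Lem}

\begin{proof}
Put $R'=R+\rho_+(r)$ and choose $m\geq\max(d,r)$ with $\rho_-(m)>2R'+1$. For $|v|\leq R'$, let $\phi_x(v)$ be proportional to the weights
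\[z\longmapsto\Big(1+\min_{z'\in B(x,m)}|v-b_{xz'}|^2-|v-b_{xz}|^2\Big)_+,\qquad z\in B(x,m).\]
For $|v|>R'$, put $\phi_x(v)=\phi_x(R'v/|v|)$. There are at most $N_m$ weights, the largest is $1$, and $|b_{xz}|\leq\rho_+(m)$. This gives the uniform Lipschitz constant. Together with the radial retraction, it also gives (1).

For (2), put $v'=v+b_{xy}$, so that $|v|,|v'|\leq R'$ and $v'-b_{xz}=v-b_{yz}$. Orthogonal projection changes all the squared distances in the formula by the same constant. So we may compute both sets of weights without projecting. Suppose $z$ has positive weight for $\phi_y(v)$ or for $\phi_x(v')$. Comparing with $z'=y$ or $z'=x$ gives $|v-b_{yz}|\leq R'+1$. Hence $|b_{yz}|,|b_{xz}|\leq2R'+1$, and so $z\in B(x,m)\cap B(y,m)$. In particular, both minima are attained in this intersection. They are therefore equal, and so are the two sets of weights.
\end{proof}

If $B(x,m)$ is not good, let $\phi_x$ be the constant map with value $\delta_x$.

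\subsection{The null-homotopy}

\begin{proof}[Proof of Theorem \ref{thm:vanish}]
It suffices to kill a class in $K_1(C(\IT,\L^0_d))$. Since $\H\cong\H^n$, the class is represented by a unitary in $1+C(\IT,\L^0_d)$. By Lemma \ref{lem:interp}, it is also represented by an $\ep$-unitary $1+a$ with the following properties: $a_t\in\IC[P_d]$ has width at most a fixed integer $r\geq1$, $a$ is bounded and uniformly continuous in operator norm, $a_0=0$, and $\prop(a_t)\to0$. All of this is uniform in $\theta$, and the choices below do not depend on $\theta$.

Take $\lambda$ as in Lemma \ref{lem:transfer}, and put $R=500N_r^2\lambda/\ep$. Take $m$, $L$ and $\phi_x$ from Lemma \ref{lem:partition}, and put $d'=2m$. After deleting the rows and columns of $a$ in a fixed neighbourhood of $Y$, we may assume that $B(x,m+2r)$ and $B(y,m+2r)$ are good whenever $a_t(x,y)\neq0$.

\medskip
\noindent\emph{Step 1. Placing $\M$ over $P_{d'}$.}
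Let $\sigma\geq1$ and $\tau\in[0,1]$. On the summand $\delta_z\ox\H\ox\F_x$ of $\M$, where $z\in Z_d$ is assigned to $x$, consider the function of $q$
\[\Phi=(1-\tau)z+\tau\,\phi_x(q/\sigma)\in P_{d'}.\]
Bounded Borel functions of $\Phi$ act on $\M$ by multiplication. We say that an operator $T$ on $\M$ \emph{moves $\Phi$ by at most $\delta$} if $\chi_C(\Phi)\,T\,\chi_{C'}(\Phi)=0$ for all Borel sets $C,C'\subseteq P_{d'}$ at distance more than $\delta$.

For $\eta\in(0,1]$ and $\omega\in P_{d'}$, let $G_\eta(\omega)\in\ell^2(Z_{d'})$ be the unit vector proportional to
\[z\longmapsto2^{-n(z)}\big(\eta-\|\omega-z\|_1\big)_+,\]
where $n(z)$ is the least common denominator of the coordinates of $z$. By bounded geometry, the number of $z$ with $\|\omega-z\|_1\leq1$ and $n(z)=n$ is bounded by a fixed polynomial in $n$. Also, some $z$ within $\eta_0/2$ of $\omega$ has $n(z)$ bounded in terms of $\eta_0$ and $d'$. So $G$ is Lipschitz on $[\eta_0,1]\times P_{d'}$ for each $\eta_0>0$. By slowing down, choose a continuous $\eta(t)\to0$ such that $t\mapsto G_{\eta(t)}$ is uniformly continuous in the supremum norm.

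Fix an isometric embedding of the separable Hilbert space $\M$ into $\H$. With $\sigma=1+t$ in the definition of $\Phi$, put
\[V_{t,\tau}:\M\to\ell^2(Z_{d'})\ox\M\subseteq\H_{d'},\qquad V_{t,\tau}\,\xi=\sum_{z\in Z_{d'}}\delta_z\ox G_{\eta(t)}(\Phi)(z)\,\xi.\]
This is a band isometry of width at most $m+d'$. By Lemma \ref{lem:partition}(1), it is norm continuous in $(t,\tau)$. Since $G_\eta(\omega)$ is supported within $\eta$ of $\omega$,
\begin{equation}\label{eq:move}
T\text{ moves }\Phi\text{ by at most }\delta\quad\Longrightarrow\quad\prop(V_{t,\tau}TV_{t,\tau}^*)\leq\delta+2\eta(t).
\end{equation}

\medskip
\noindent\emph{Step 2. The homotopy.}
Define $h(t,s)=V_{t,\tau}\,w_\sigma(a_{t'})\,V_{t,\tau}^*\in\IC[P_{d'}]$, where
\[(\sigma,\tau,t')=\begin{cases}(s(1+t),\ 0,\ t),&0\leq s\leq1,\\ (1+t,\ s-1,\ t),&1\leq s\leq2,\\ (1+t,\ 1,\ (3-s)t),&2\leq s\leq3.\end{cases}\]
By Lemmas \ref{lem:norm} and \ref{lem:transfer}, $h$ is continuous and $1+h$ is $20\ep$-unitary. It is equicontinuous in $\theta$ because $a$ is. Since $a_0=0$, we have $h(0,s)=h(t,3)=0$.

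At $\sigma=0$, we have $k=\Pi_0$, the maps $U_{xy}$ that occur preserve the vacuum, and $\Pi_0p=0$. So $w_0(a_t)=a_t\ox\Pi_0$. Therefore $h(t,0)=J_ta_tJ_t^*$, where $J_t:\H_d\to\H_{d'}$ tensors with the vacuum and then applies $V_{t,0}$. The isometries $J_t$ have bounded width, are uniformly continuous in $t$, and have propagation at most $\eta(t)$. Extended by zero, they define a partial isometry in the multiplier algebra of $C(\IT,\L^0_{d'})$. Hence $h(\cdot,0)\in C(\IT,\L^0_{d'})$, and $[1+h(\cdot,0)]$ is the image of $[1+a]$. By Proposition \ref{pro:swindle}, it remains to show that $h$ is $\ep$-local.

\medskip
\noindent\emph{Step 3. Locality.}
For $s\leq1$ we have $\tau=0$, so $w_\sigma(a_t)$ moves $\Phi$ by at most $2\prop(a_t)$, and \eqref{eq:move} applies. Now let $s\geq1$, so that $\sigma=1+t$. We modify $k$ in two ways at each $y$ for which $B(y,m+r)$ is good. At all other points we put $Q_y=\bar k_y=0$.

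First, let $Q_y$ be multiplication by the characteristic function of $\{|P_{W(B(y,m+r))}q|\leq\sigma R\}$. By Lemma \ref{lem:BD}(4), for large $\sigma$,
\[\|(1-Q_y)k_y\|\leq\frac{(2\lambda^2\sigma^2+N_{m+r})^{1/2}}{\sigma R}\leq\frac{2\lambda}R.\]

Second, fix in each dimension a rotation-invariant probability measure $\nu$ with finite first moment whose Fourier transform is supported in the unit ball. Put
\[\bar k_y=\int_{W(B(y,m))}\sM_bk_y\sM_b^*\,d\nu(b).\]
This operator is compact. Lemma \ref{lem:BD}(2) and the bound $|\alpha_y^Sb|\leq(1+m/\lambda)|b|$ give $\|\bar k_y-k_y\|=O(1/\sigma)$, uniformly in $y$. The averaging multiplies integral kernels in the variable $P_{W(B(y,m))}q$ by $\hat\nu(q-q')$. So $\bar k_y$ moves that variable by at most $1$, and the diagonal operator $\bar k$ moves $\Phi$ by at most $L/\sigma$.

For large $t$ we now have $|k-Q\bar kQ|_Y\leq5\lambda/R$. Write $\wt a=\wt{a_{t'}}$, and put
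\[w'=\wt a\,Q\bar kQ\,(1+\wt a^{\,*}p)=(\wt aQ)\,\bar k\,\big(Q+(\wt aQ)^*p\big)\in\IC[\M].\]
By Lemma \ref{lem:norm}(2),
\[\|w_\sigma(a_{t'})-w'\|_Y\leq6N_r\cdot\frac{10\lambda}R\cdot(1+6N_r)<\ep.\]

Suppose $a_{t'}(x,y)\neq0$. Then $B(y,m+r)\subseteq D_x\cap D_y$, and $U_{xy}$ translates $q/\sigma$ by $b_{xy}$. So Lemma \ref{lem:partition}(2) gives
\[f(\phi_x(q/\sigma))\,U_{xy}Q_y=U_{xy}Q_y\,f(\phi_y(q/\sigma))\]
for every bounded Borel function $f$. Thus $\wt aQ$ preserves the second summand of $\Phi$, and so moves $\Phi$ by at most $(1-\tau)\prop(a_{t'})$. The operators $Q$ and $p$ commute with functions of $\Phi$. Conjugation by $V_{t,\tau}$ is multiplicative, so we can apply \eqref{eq:move} to each factor of $w'$. We obtain
\[\prop(V_{t,\tau}w'V_{t,\tau}^*)\leq2(1-\tau)\prop(a_{t'})+\frac L{1+t}+8\eta(t).\]
Either $t'=t$ or $\tau=1$. So the right side tends to zero as $t\to\infty$, uniformly in $s$ and $\theta$. Hence $h$ is $\ep$-local, and the proof is complete.
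\end{proof}

\subsection{The reduced and maximal conjectures}

\begin{Thm}\label{thm:main}
If $X$ has a relative fibred coarse embedding into Hilbert space with respect to $Y$, then $\mu_{Y,\infty}$, $\mu_{\max,Y,\infty}$ and $\pi_*:K_*(C^*_{\max,Y,\infty}(X))\to K_*(C^*_{Y,\infty}(X))$ are isomorphisms.
\end{Thm}

\begin{proof}
By Theorem \ref{thm:vanish}, $\lim_dK_*(\L^0_d)=0$ for either norm. The direct limit of the six-term sequences of \eqref{eq:ses} shows that both assembly maps are isomorphisms.

For $\pi_*$, it now suffices to show that the map from the maximal to the reduced algebra $\L_d$ is an isomorphism on $K$-theory. In each case, the ideal $C_0([0,\infty),\A_d)\subseteq\L_d$ is contractible. By Lemma \ref{lem:interp}, the two quotients by these ideals are completions of the same $*$-algebra of paths of bounded width. The seminorms are $\limsup_t\|g(t)\|_{Y,\max}$ and $\limsup_t\|g(t)\|_{Y,\red}$. For large $t$, the operator $g(t)$ has width at most $2d$, so Lemma \ref{lem:norm} gives
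\[\|g(t)\|_{Y,\red}\leq\|g(t)\|_{Y,\max}\leq2N_{2d}\|g(t)\|_{Y,\red}.\]
The two seminorms are equivalent, so the two quotients coincide.
\end{proof}

\begin{Rem}
The embedding was used only through the kernel of Lemma \ref{lem:kernel}. For $Y=\emptyset$, Theorem \ref{thm:main} recovers Yu's theorem \cite{Yu00}, together with the theorem of \v Spakula and Willett \cite{SW13} that the maximal and reduced Roe algebras of a coarsely embeddable space have the same $K$-theory. For bounded non-empty $Y$, it recovers the isomorphisms at infinity for fibred coarse embeddings studied in \cite{CWY13,FS14}.
\end{Rem}

\end{document}
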